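\documentclass[12pt,preprint]{elsarticle}

\usepackage{amsmath,amssymb}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}\,}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newproof{proof}{Proof}

\begin{document}

\title{An elementary proof of Polyanskiy's bounds for maps between Hamming spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Polyanskiy bounded the parameters for which some map $\FF_2^k\to\FF_2^n$ sends all pairs at distance above $\alpha k$ to pairs at distance above $\beta n$. His proof compares Schrijver's $\theta$-functions of two Hamming graphs. It imports the second linear programming bound, the lower bounds of Samorodnitsky and of Navon and Samorodnitsky on Delsarte's program, and Kleitman's diameter theorem.

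We give a short proof that assumes none of these and uses no orthogonal polynomials. A $2\times2$ matrix and a Perron vector turn the map into a probability distribution on $\FF_2^k$ with small mean weight and non-negative Fourier transform. The mass of such a distribution at zero is then bounded from below by a tangent line and by the maximum principle. The versions of the theorem for subsets and for $\beta>1/2$ are proved as well.
\end{abstract}

\begin{keyword}
Error-correcting codes \sep graph homomorphism \sep positive definite kernels \sep maximum principle
\end{keyword}

\maketitle

\section{Introduction}

Let $|x|$ denote the Hamming weight of $x\in\FF_2^k$. A map from one Hamming space to another can keep points apart in several senses. The encoder of an error-correcting code separates all distinct inputs by a fixed amount. A repetition map only preserves relative distance, so it separates the inputs that were already far apart. Polyanskiy~\cite{P} introduced a notion that includes both. We state it for subsets of the domain.

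\begin{definition}
Let $\alpha,\beta\in[0,1]$ and $S\subset\FF_2^k$. We call $f:\FF_2^k\to\FF_2^n$ an \emph{$(\alpha,\beta)$-map on $S$} if for all $x,x'\in S$
\begin{equation}\label{eq:def}
|f(x)-f(x')|\le\beta n\quad\Longrightarrow\quad |x-x'|\le\alpha k\,.
\end{equation}
When $S=\FF_2^k$ we just call $f$ an \emph{$(\alpha,\beta)$-map}.
\end{definition}

If $H(n,d)$ is the graph joining distinct points of $\FF_2^n$ at distance at most $d$, then an $(\alpha,\beta)$-map is a homomorphism from the complement of $H(k,\alpha k)$ to the complement of $H(n,\beta n)$. The main theorem of~\cite{P} restricts the parameters for which one exists. The purpose of this paper is to prove that theorem from textbook facts alone.

\subsection{More on the known proofs}

First, the argument of~\cite{P} shows that an $(\alpha,\beta)$-map forces $\theta_S(H(k,\alpha k))\le\theta_S(H(n,\beta n))$, where $\theta_S$ is Schrijver's function, equal here to the value of Delsarte's linear program. The difficulty lies in estimating the two sides. The right side is handled by the second bound of McEliece et al.~\cite{MRRW}, and the left side by two separate constructions, due to Samorodnitsky~\cite{S} and to Navon and Samorodnitsky~\cite{NS}. A companion inequality rests on Kleitman's theorem~\cite{K}.

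Second, there are newer approaches to the upper estimate. Barg and Nogin~\cite{BN} derive linear programming bounds from the top eigenvector of a Jacobi matrix of Krawtchouk or Hahn polynomials. Alrabiah and Guruswami~\cite{AG} recover the second bound for codes from quantum data processing and the strong converse for classical--quantum channels.

Finally, Salmon~\cite{Sa1,Sa2}, building on~\cite{O}, has found the exact exponent of Delsarte's program. His upper bound uses Hecke algebras and the Keyl--Werner theorem, and his lower bound solves an obstacle problem in elliptic integrals. Together with~\cite{P} this gives a stronger inequality than the one below, by a much longer argument.

We borrow ideas from these works and credit them where they are used, but we assume none of their results. The main saving is that we never pass through Delsarte's program. A dual solution of that program changes sign. We work only with its non-negative factor, and for a non-negative function the two lower bounds have short, non-asymptotic proofs (Lemma~\ref{lem:source}).

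\section{Main results}

Logarithms are binary and $h$ is the binary entropy function. For $0\le b\le a\le1/2$ put
$$\Delta(a,b)=2\,\frac{a(1-a)-b(1-b)}{1+2\sqrt{b(1-b)}}\,.$$
The exponent of the second linear programming bound is
$$R_{LP2}(\beta)=\min\{1-h(a)+h(b):\ \Delta(a,b)\le\beta\}\,,$$
which is zero for $\beta\ge1/2$. For $\alpha<1/2$ let $\xi=\frac12-\sqrt{\alpha(1-\alpha)}$ and
$$R_{Sam}(\alpha)=\tfrac12\max\bigl(1-h(\alpha)+h(\xi),\ h(2\xi)\bigr)\,,$$
and let $R_{Sam}(\alpha)=0$ for $\alpha\ge1/2$. This function is uniformly continuous and at most $1$. The next three statements are Theorems 1--3 of~\cite{P}.

\begin{theorem}\label{th:1}
Given $\epsilon>0$, there is a sequence $\delta_\ell\to0$ such that every $(\alpha,\beta)$-map $\FF_2^k\to\FF_2^n$ with $\alpha,\beta\ge\epsilon$ satisfies\footnote{In~\cite{P} the remainder $k\delta_k$ is printed on the left with a plus sign. The proof there gives the form stated here.}
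\begin{align*}
kR_{Sam}(\alpha)&\le nR_{LP2}(\beta)+k\delta_k+n\delta_n\,,\\
k(1-h(\alpha/2))&\le n(1-h(\beta/2))+k\delta_k+n\delta_n\,.
\end{align*}
\end{theorem}

This is the case $S=\FF_2^k$ of the following.

\begin{theorem}\label{th:2}
Given $\epsilon>0$, there is a sequence $0\le\delta_\ell\to0$ such that, whenever $\alpha,\beta\in[\epsilon,1]$ and $f:\FF_2^k\to\FF_2^n$ is an $(\alpha,\beta)$-map on $S\ne\emptyset$,
\begin{align}
\log|S|&\le k(1-R_{Sam}(\alpha))+nR_{LP2}(\beta)+k\delta_k+n\delta_n\,,\label{eq:main}\\
\log|S|&\le kh(\alpha/2)+n(1-h(\beta/2))+n\delta_n\,.\label{eq:ball}
\end{align}
\end{theorem}

\begin{remark}
In~\cite{P} it is assumed that one of the inequalities of Theorem~\ref{th:1}, without remainders, fails by $k\epsilon$. Theorem~\ref{th:2} then gives $|S|\le s=2^{k(1-\epsilon+\delta_k)+n\delta_n}$. As in~\cite{P}, Tur\'an's theorem shows that any $f$ then violates~\eqref{eq:def} on at least $2^{k-1}(2^k/s-1)$ pairs. This is at least $2^{2k-2}/s$ once $s\le2^{k-1}$.
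\end{remark}

For $\beta>1/2$ the bound does not depend on $n$. We obtain it with an explicit remainder.

\begin{theorem}\label{th:3}
Let $1/2\le\alpha<1$ and $\beta>1/2$. If $f$ is an $(\alpha,\beta)$-map on $S$, then
$$\frac{|S|}{2^k}\le\frac{2\beta}{2\beta-1}\left(\frac{2\alpha-1}{2\alpha}+3k^{-1/3}\right).$$
In particular, $S=\FF_2^k$ requires $\alpha\ge\beta-6k^{-1/3}$.
\end{theorem}

Section~\ref{sec:kernels} proves two lemmas, one for each of the two Hamming spaces. Section~\ref{sec:proofs} deduces the theorems, and Section~\ref{sec:disc} compares them with other bounds.

\section{Positive definite kernels}\label{sec:kernels}

All matrices are real and symmetric. We write $A\circ B$ for the entrywise product, $\langle A,B\rangle=\tr AB$, and $\|A\|^2=\langle A,A\rangle$. Besides the maximum modulus principle, we use these standard facts:
\begin{itemize}
\item If $A,B\succeq0$, then $A\circ B\succeq0$ (Schur) and $\langle A,B\rangle\ge0$. Also $(\tr A)^2\le\|A\|^2\rk A$, by Cauchy--Schwarz.
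\item A symmetric matrix with non-negative entries has a non-negative eigenvector for its largest eigenvalue (Perron--Frobenius).
\item $\PP[\mathrm{Bin}(n,p)\ge(p+\eta)n]\le e^{-2\eta^2n}$ (Hoeffding).
\item A sample of size $n$ from a law $\pi$ on four letters has a prescribed type $Q$ with probability at least $(n+1)^{-4}\exp(-n\sum_u Q_u\ln(Q_u/\pi_u))$. For $m\le n/2$, both $\binom nm$ and $\sum_{j\le m}\binom nj$ lie between $2^{nh(m/n)}/(n+1)$ and $2^{nh(m/n)}$. See~\cite[Ch.~11]{CT}.
\end{itemize}

The first lemma concerns the target space.

\begin{lemma}\label{lem:target}
Given $\epsilon>0$, there is a sequence $\delta_n\to0$ with the following property. Let $\beta\in[\epsilon,1]$, $d=\lfloor\beta n\rfloor$ and $D(y,y')=d-|y-y'|$. Then some non-empty $\Omega\subset\FF_2^n$ carries a matrix $N$ with unit diagonal such that
$$N\succeq0\,,\qquad D\circ N\succeq0\,,\qquad \frac{2^n}{|\Omega|}\rk N\le2^{n(R_{LP2}(\beta)+\delta_n)}\,.$$
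\end{lemma}

The second concerns the domain and replaces both~\cite{S} and~\cite{NS}. Put $\hat P(s)=\sum_xP(x)(-1)^{s\cdot x}$.

\begin{lemma}\label{lem:source}
Let $\alpha>0$, and let $P$ be a probability distribution on $\FF_2^k$ with $\hat P\ge0$ and mean weight at most $\alpha k$. Then $2^kP(0)\ge2^{kR_{Sam}(\alpha)}$.
\end{lemma}

\begin{remark}
The Perron vector in the proof of Lemma~\ref{lem:target} is the device of~\cite{BN}. Estimating its eigenvalue with a tensor power follows~\cite[\S2]{Sa1}, and the matrix $G$ below is the Gram matrix of the masked pure-state channel of~\cite{AG}. On a Hamming sphere this needs no representation theory. The use of the maximum principle for the generating polynomial in Lemma~\ref{lem:source} comes from~\cite{Sa1,Sa2}. What we add there is the tangent-line argument, and an explicit majorant in place of the solution of the obstacle problem.
\end{remark}

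\begin{proof}[Lemma~\ref{lem:target}]
We may take $n$ large in terms of $\epsilon$, since $\Omega=\{0\}$ works with $\delta_n=1$. All estimates below are uniform in $\beta$.

Let $\eta=n^{-2/5}$, let $(a,b_0)$ attain $R_{LP2}(\beta)$, and put $b=\min(a,b_0+\sqrt{2\eta})$. Either $\Delta(a,b)=0$, or $b(1-b)\ge b_0(1-b_0)+2\eta$. In both cases $\Delta=\Delta(a,b)\le\beta-2\eta$, so $d\ge(\Delta+\eta)n$.

\emph{A test matrix.} Let $M$ be the positive semidefinite square root of
$$G=\begin{pmatrix}1-a&c\\c&a\end{pmatrix},\qquad c=\sqrt{a(1-a)-b(1-b)}\,.$$
The eigenvalues of $G$ are $1-b$ and $b$, so $(\tr M)^2=1+2\sqrt{b(1-b)}$. By Cayley--Hamilton, $c=M_{01}\tr M$. Hence $\pi_{uv}=M_{uv}^2$ is a probability distribution on $\{0,1\}^2$ with
$$\pi_{01}=\pi_{10}=\Delta/2\,,\qquad \pi_{10}+\pi_{11}=a\,,\qquad\pi_{00}\ge1/4\,.$$
The squared entries of $M^{\otimes n}$ give the law of a pair $(y,y')$ whose coordinate pairs are i.i.d.\ with law $\pi$. In particular $|y-y'|>d$ has probability at most $e^{-2\eta^2n}$.

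Form a type $Q$ by rounding $\pi_{01},\pi_{10},\pi_{11}$ down to multiples of $1/n$. Then $\sum Q_{uv}\ln(Q_{uv}/\pi_{uv})\le\ln(Q_{00}/\pi_{00})\le12/n$, so this type has probability at least $e^{-12}(n+1)^{-4}$. Every pair of type $Q$ has $D(y,y')\ge1$ and lies in the sphere
$$\Omega=\{y:|y|=n(Q_{10}+Q_{11})\}\,,\qquad |\Omega|=2^{nh(a)+o(n)}\,.$$

Let $v_0,v_1$ be orthonormal eigenvectors of $G$ for $1-b$ and $b$, and put $v_s=v_{s_1}\otimes\dots\otimes v_{s_n}$. Then
$$M^{\otimes n}=\sum_{s\in\FF_2^n}\sqrt{b^{|s|}(1-b)^{n-|s|}}\;v_sv_s^T\,.$$
Let $L$ be the sum of the terms with $|s|\le(b+\eta)n$. It is invariant under permutations of coordinates, $\rk L\le2^{nh(b_0)+o(n)}$, and $\|M^{\otimes n}-L\|^2\le e^{-2\eta^2n}$. By Cauchy--Schwarz, the squared entries of $L$ and $M^{\otimes n}$ differ by at most $2e^{-\eta^2n}$ in total. Since $|D|\le n$ and $\eta^2n=n^{1/5}$,
\begin{equation}\label{eq:test}
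\sum_{y,y'\in\Omega}D(y,y')L(y,y')^2\ge e^{-12}(n+1)^{-4}-ne^{-2\eta^2n}-2ne^{-\eta^2n}>0\,.
\end{equation}

\emph{A Perron vector.} Restrict all matrices to $\Omega$. Those invariant under permutations of coordinates are the functions of $|y-y'|$. They form an algebra of symmetric matrices, which is therefore commutative and has a basis of mutually orthogonal projections $E_j$. Let $J$ be the set of $j$ for which $E_j$ occurs in $L$.

The matrix $A(y,y')=n-2|y-y'|=\sum_i(-1)^{y_i}(-1)^{y'_i}$ is positive semidefinite, so $\langle E_i,A\circ E_j\rangle\ge0$. Thus, in the orthonormal basis $E_j/\|E_j\|$, the operator $Y\mapsto A\circ Y$ has a symmetric matrix with non-negative entries. As $A=n-2d+2D$ entrywise, \eqref{eq:test} shows that the $J\times J$ block of this matrix has largest eigenvalue $\lambda>n-2d$.

Let $N$ be a non-negative eigenvector of the block for $\lambda$, viewed as a combination of the $E_j$ with $j\in J$. Then $N\succeq0$ and $\rk N\le\rk L$. The coefficients of $A\circ N-\lambda N$ are zero on $J$ and non-negative off $J$. Hence
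$$2D\circ N=(A\circ N-\lambda N)+(\lambda-n+2d)N\succeq0\,.$$
The diagonal of $N$ is a positive constant, which we scale to $1$. Finally, $2^n\rk N/|\Omega|\le2^{n(1-h(a)+h(b_0))+o(n)}$. \qed
\end{proof}

\begin{proof}[Lemma~\ref{lem:source}]
Consider the polynomial
\begin{equation}\label{eq:B}
B(w)=\sum_s\hat P(s)w^{|s|}=\sum_xP(x)(1+w)^{k-|x|}(1-w)^{|x|}\,.
\end{equation}
Its coefficients are non-negative, $B(0)=1$ and $B(1)=2^kP(0)$. So $B(1)\ge1$, and we may assume $\alpha<1/2$. Define $t\in(0,1)$ by $1-2\alpha=2t/(1+t^2)$. Then
\begin{equation}\label{eq:t}
\alpha=\frac{(1-t)^2}{2(1+t^2)}\,,\qquad1-\alpha=\frac{(1+t)^2}{2(1+t^2)}\,,\qquad\xi=\frac{t^2}{1+t^2}\,.
\end{equation}

\emph{The first term of $R_{Sam}$.} For $0\le w<1$ let $C(w)=(1+w)^{(1-\alpha)k}(1-w)^{\alpha k}$ and $r=\ln\frac{1+w}{1-w}$. The ratio $B/C=\sum_xP(x)e^{r(\alpha k-|x|)}$ is convex in $r$. At $r=0$ it has value $1$ and non-negative slope, so it is non-decreasing. Thus $B\ge C$ and $B'/B\ge C'/C$ on $[0,1)$. Since $B$ has non-negative coefficients, $\log B$ is convex in $\log w$. Its tangent line at $w=t$ and~\eqref{eq:t} give
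\begin{align*}
\log B(1)&\ge\log C(t)+\frac{tC'(t)}{C(t)}\log\frac1t\\
&=\frac k2\bigl(1-h(\alpha)+\log(1+t^2)\bigr)+k\xi\log\frac1t
=\frac k2\bigl(1-h(\alpha)+h(\xi)\bigr)\,.
\end{align*}

\emph{The second term.} Suppose that $B(1)\le2^{kh(\sigma)/2}$ for some $\sigma\in(0,1)$. We show that $\sigma\ge2\xi$. Then $B(1)>2^{kh(\sigma)/2}$ for all $\sigma\in(0,2\xi)$, and letting $\sigma\to2\xi$ finishes the proof.

For complex $\zeta$ with $0<|\zeta|\le1$ put
$$w=\frac{t}{1-t^2}\left(\frac1\zeta-\zeta\right),\qquad\Phi=\frac{(1-t^2)\,|\zeta|^\sigma}{|1-t^2\zeta^2|}\,.$$
When $\zeta=e^{i\theta}$ we have $w=-2it\sin\theta/(1-t^2)$ and $|1-t^2\zeta^2|^2=(1-t^2)^2+4t^2\sin^2\theta$. Hence $|1\pm w|=(1+|w|^2)^{1/2}=1/\Phi$, and on the unit circle
\begin{equation}\label{eq:circle}
|B(w)|\,\Phi^k\le1\,,\qquad|w|^\sigma\,\Phi\le2^{-h(\sigma)/2}\,.
\end{equation}
The first bound follows from~\eqref{eq:B}. The second is the inequality $p^\sigma(1-p)^{1-\sigma}\le2^{-h(\sigma)}$ with $p=|w|^2/(1+|w|^2)$.

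Now $|w|^\sigma\Phi$ is a constant multiple of $|(1-\zeta^2)^\sigma/(1-t^2\zeta^2)|$. By the maximum principle, the second bound in~\eqref{eq:circle} holds throughout the disc. So wherever $|w|=1$ we have
$$|B(w)|\,\Phi^k\le B(1)\,2^{-kh(\sigma)/2}\le1\,.$$
Therefore $|B(w)|\Phi^k\le1$ on the whole boundary of the open set $U=\{\zeta:0<|\zeta|<1,\ |w|<1\}$, whose closure avoids $0$. This function is locally the modulus of a holomorphic one, so it is at most $1$ on $U$ as well.

It equals $1$ at $\zeta=1$, and $U$ contains all real $\zeta$ slightly less than $1$. Its logarithmic derivative along the real axis at $\zeta=1$ is thus non-negative:
$$-\frac{2t}{1-t^2}\,B'(0)+k\left(\sigma+\frac{2t^2}{1-t^2}\right)\ge0\,.$$
By~\eqref{eq:B}, $B'(0)\ge k(1-2\alpha)=2kt/(1+t^2)$. Substituting this gives $\sigma\ge2t^2/(1+t^2)=2\xi$. \qed
\end{proof}

\section{Proofs of main results}\label{sec:proofs}

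The plan for~\eqref{eq:main} is to pull $N$ back through $f$ and square its entries. This gives a distribution on pairs whose images are close on average. As in~\cite{AG}, Markov's inequality shows that the images are within $\beta n$ with noticeable probability. A small exponential tilt then makes the pairs themselves close on average, and Lemma~\ref{lem:source} applies.

\begin{proof}[Theorems~\ref{th:1} and~\ref{th:2}]
We begin with~\eqref{eq:main}. It is trivial for $k\le\sqrt n$ if $\delta_n\ge n^{-1/2}$, so let $n<k^2$. Take $d,\Omega,N$ from Lemma~\ref{lem:target}. By averaging over translations of $f$, we may assume that $T=S\cap f^{-1}(\Omega)$ has $|T|\ge|S||\Omega|/2^n$. For $x,x'\in T$ put $\tilde N(x,x')=N(f(x),f(x'))$, and let
$$W=\|\tilde N\|^2\ge|T|^2/\rk N\,.$$
Both $\tilde N$ and $(d-|f(x)-f(x')|)\tilde N(x,x')$ are positive semidefinite, so their inner product is non-negative. In other words, under the distribution $\tilde N(x,x')^2/W$ on pairs, the integer $|f(x)-f(x')|$ has mean at most $d$. By Markov's inequality it is at most $d$ with probability at least $1/(n+1)$. On this event $|x-x'|\le\alpha k$, by~\eqref{eq:def}.

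Set $\gamma=k^{-1/2}$ and $K(x,x')=\tilde N(x,x')^2e^{-\gamma|x-x'|}$. The last factor is a tensor power of a positive semidefinite $2\times2$ matrix, so $K\succeq0$. The sum $Z$ of the entries of $K$ satisfies
$$W/Z\le(n+1)e^{\gamma\alpha k}\,.$$
Let $P$ be the law of $x-x'$ under $K/Z$. Then $P(0)=|T|/Z$, and $\hat P\ge0$ because $K\succeq0$. Since $\sum_uP(u)e^{\gamma|u|}=W/Z$, Jensen's inequality shows that $P$ has mean weight at most $\alpha'k$, where $\alpha'=\alpha+k^{-1/2}\ln(n+1)$. Lemma~\ref{lem:source} now gives
$$2^{k(R_{Sam}(\alpha')-1)}\le\frac{|T|}{Z}\le(n+1)e^{\sqrt k}\,\frac{\rk N}{|T|}\le(n+1)e^{\sqrt k}\,\frac{2^{n(R_{LP2}(\beta)+\delta_n)}}{|S|}\,.$$
As $n<k^2$, the difference $\alpha'-\alpha$ tends to zero with $1/k$. Uniform continuity of $R_{Sam}$ yields~\eqref{eq:main}.

For~\eqref{eq:ball}, a ball of radius $\lfloor\beta n/2\rfloor$ has $2^{nh(\beta/2)+o(n)}$ points, uniformly in $\beta$. By averaging over its center, some such ball has a preimage $T\subset S$ with $|T|\ge|S|\,2^{-n(1-h(\beta/2))+o(n)}$. By~\eqref{eq:def}, $T$ has diameter at most $\alpha k$, and the lemma below completes the proof. \qed
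\end{proof}

The lemma is the entropy form of Kleitman's theorem~\cite{K}. We prove it by a sequential coupling in the manner of Marton~\cite{M}, and claim no novelty for it.

\begin{lemma}
If $T\subset\FF_2^k$ has diameter at most $\alpha k\le k$, then $|T|\le2^{kh(\alpha/2)}$.
\end{lemma}

\begin{proof}
Generate two uniform points $X,X'$ of $T$ one coordinate at a time. Let $p_i$ be the probability that $X_i=1$ given $X_1,\dots,X_{i-1}$, let $q_i=\min(p_i,1-p_i)$, and define $p_i',q_i'$ likewise. With a fresh uniform $U_i\in[0,1]$ set $X_i=1\{U_i<p_i\}$ and $X_i'=1\{U_i>1-p_i'\}$. Given the past, these bits differ with probability $\min(p_i+p_i',\,2-p_i-p_i')\ge q_i+q_i'$. Hence $2\sum_i\EE q_i\le\EE|X-X'|\le\alpha k$. By the chain rule and concavity, $\log|T|=\sum_i\EE h(q_i)\le kh(\alpha/2)$. \qed
\end{proof}

The last proof combines Plotkin's averaging with Hoffman's eigenvalue argument.

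\begin{proof}[Theorem~\ref{th:3}]
Let $p=\min(1,\alpha+k^{-1/3})$ and $\lambda=2p-1$. Let $X$ be uniform on $\FF_2^k$, and let $X'=X+V$, where $V$ is independent of $X$ and has i.i.d.\ Bernoulli$(p)$ coordinates. Chebyshev's inequality gives $\PP[|V|\le\alpha k]\le k^{-1/3}$. The eigenvalues of this noise are $(-\lambda)^{|s|}\ge-\lambda$, so every real function $\phi$ satisfies
$$\EE\phi(X)\phi(X')\ge2p\,(\EE\phi)^2-\lambda\,\EE\phi^2\,.$$
Apply this to $1_S$ with weight $2\beta-1$ and to each $1_S\cdot(-1)^{f_i}$ with weight $1/n$. Adding up, with $\mu=|S|/2^k$, we get
$$2p(2\beta-1)\mu^2-2\beta\lambda\mu\le\EE\Bigl[1_S(X)1_S(X')\Bigl(2\beta-\frac2n|f(X)-f(X')|\Bigr)\Bigr].$$
By~\eqref{eq:def}, the quantity in square brackets is positive only if $X\in S$ and $|V|\le\alpha k$. So the right side is at most $2\beta\mu k^{-1/3}$. It remains to note that
$$\frac{\lambda+k^{-1/3}}{2p}\le\frac{2\alpha-1}{2\alpha}+3k^{-1/3}\,.$$
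For $\mu=1$ the bound reads $\beta-\alpha\le6\alpha\beta k^{-1/3}$. \qed
\end{proof}

\section{Discussion and open problems}\label{sec:disc}

\subsection{Evaluation}

We have reproved the bounds of~\cite{P} without improving their exponents. Let $\mathcal J$ be the exact exponent of Delsarte's program, found in~\cite{Sa2}. For fixed $\alpha,\beta\in(0,1/2)$, the comparison of $\theta$-functions gives $k\mathcal J(\alpha)\le n\mathcal J(\beta)+o(k+n)$. At relative distance $1/4$, for example, $R_{Sam}\approx0.284$, $\mathcal J\approx0.350$ and $R_{LP2}\approx0.354$. For linear maps, another improvement of the first bound in Theorem~\ref{th:1} is given in~\cite{PS}. The general graph inequalities of~\cite{P} and its corollaries in projective geometry are not treated here.

\subsection{On the role of positivity}

Lemma~\ref{lem:source} is short because $P\ge0$. The hypothesis on the mean weight then bounds $B$ and $B'$ from below at real points, so there is no need to recover coefficients from values of $B$ or to locate zeros of Krawtchouk polynomials. The proof is wasteful in one visible place: on the curve $|w|=1$ it uses only $\Phi\le2^{-h(\sigma)/2}$. It would be interesting to know how close to $\mathcal J$ one can get with an equally elementary majorant.

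\end{document}
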